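\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\aB}{\mathcal{B}}
\newcommand{\aBc}{\overline{\mathcal{B}}}
\DeclareMathOperator{\VR}{VR}
\DeclareMathOperator{\PH}{PH}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[Stability of barcode distributions]
{An elementary proof of Gromov-Prohorov stability for persistent
homology on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Blumberg, Gal, Mandell, and Pancia proved that the distribution of the
barcode of an $n$-point sample is an $n$-Lipschitz function of the
metric measure space being sampled. We give a short self-contained
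proof from a dimension count and Fubini's theorem. It uses no
couplings and quotes no stability theorem.
\end{abstract}

\maketitle

\section{Introduction}

A handful of outliers can change the barcode of a point cloud beyond
recognition. A small random subsample will usually miss the outliers,
however, so one expects the \emph{distribution} of the barcodes of such
subsamples to be far better behaved. Blumberg, Gal, Mandell, and
Pancia~\cite{BGMP} based an approach to statistical inference on this
idea. Their invariant is the following measure on the space $\aBc$ of
barcodes with the bottleneck metric.

\begin{defn}
Let $X=(X,\partial_X,\mu_X)$ be a metric space with a Borel probability
measure, and let $n\geq 1$ and $k\geq 0$. Write
$\PH_k\colon X^n\to\aBc$ for the map sending a sample to its
Vietoris-Rips barcode in degree $k$, and set
\[
\Phi_k^n(X)=(\PH_k)_*(\mu_X^{\otimes n}).
\]
\end{defn}

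Their main theorem~\cite[1.2, 5.2]{BGMP} bounds the Prohorov distance
between two such measures in terms of the Gromov-Prohorov distance
between the spaces. The purpose of this paper is to give a simpler proof
of it, which we complete in Section~\ref{sec:main} (see
Theorem~\ref{thm:main}).

\begin{thm}[Blumberg-Gal-Mandell-Pancia]\label{thm:intro}
For all compact metric measure spaces $X$ and $Y$ and all $n$ and $k$,
\[
d_{Pr}(\Phi_k^n(X),\Phi_k^n(Y))\leq n\,d_{GPr}(X,Y).
\]
\end{thm}

The original proof is a deduction from two substantial theorems.
Strassen's theorem~\cite{Str} converts the Prohorov bound into a
coupling. A union bound then shows that coupled samples are usually
close in the Gromov-Hausdorff metric, and the stability theorem of
Chazal, Cohen-Steiner, Guibas, M\'emoli, and Oudot~\cite[3.1]{CCGMO}
shows that their barcodes are close. That theorem depends in turn on
the stability of persistence diagrams~\cite{CEH}.

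We dispense with both theorems by changing one thing at a time. First,
we exchange the sample points one by one. Each exchange is controlled
by the definition of the Prohorov metric, so no coupling is needed, and
the factor $n$ is the number of exchanges. Second, to see what happens
to a barcode when a point moves, we regard the cycles and the
boundaries as two unrelated filtrations of a single vector space.
Changing the boundaries moves only the right endpoints of the bars, and
changing the cycles moves only the left endpoints. Both facts can be
read off from one explicit formula, Lemma~\ref{lem:count}.

Apart from basic linear algebra and simplicial homology, the argument
uses only Fubini's theorem and the fact that the bottleneck and Prohorov
distances are metrics.

\subsection*{Related work}
Wasserstein analogues of Theorem~\ref{thm:intro} appear
in~\cite{CFLMRW,GM}, and sampling rates for $\Phi_k^n$
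in~\cite{BGMNO}. These papers also take the stability of barcodes as an
input.

The deterministic estimate we need, Proposition~\ref{prop:lip}, is well
known; we contribute only its proof. The most elementary earlier proof
we know is that of Cohen-Steiner, Edelsbrunner, and Morozov~\cite{CEM},
as streamlined by Skraba and Turner~\cite{ST}. It interpolates between
the two filtrations, subdivides the interpolation whenever two simplices
change order, and tracks the simplex pairing of the persistence
algorithm on each piece. Our proof has no pairing algorithm and replaces
the interpolation with a single intermediate object. Bauer and
Lesnick~\cite{BL}, Bjerkevik~\cite{Bj}, and Moy~\cite{Moy} also avoid
interpolation, using respectively induced matchings, Hall's theorem, and
matrix reduction. They prove the more general algebraic stability
theorem, and for this they analyze morphisms between modules decomposed
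into intervals. No such analysis is needed here.

The ingredients of our argument have precedents. The closest is the
induced matching of~\cite{BL}, which is likewise a composite of two
matchings that each fix one endpoint. Lemma~\ref{lem:count} is a form
of the classical description of the relative position of two flags.
McCleary and Patel~\cite{MP} define persistence diagrams through the
dimensions of intersections of cycle and boundary spaces, and bars of
length zero are retained in~\cite{UZ,MZ,ST}. Exchanging independent
variables one at a time is a standard device going back to Lindeberg;
for the Prohorov distance between products with a common factor,
compare~\cite[12.2]{EM}.

\subsection*{Outline}
Section~\ref{sec:background} fixes definitions. Section~\ref{sec:flags}
contains the linear algebra and the resulting estimate for barcodes.
Section~\ref{sec:main} proves the theorem and ends with two remarks on
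variants, which the proof does not use.

\section{Background}\label{sec:background}

Throughout, homology is reduced and has coefficients in a fixed field.

\subsection{Simplicial complexes associated to samples}

Let $(Z,\partial)$ be a metric space and $x=(x_1,\dotsc,x_n)\in Z^n$.
For $s\geq 0$, the \emph{Vietoris-Rips complex} $\VR_s(x)$ consists of
the non-empty sets $\sigma\subset\{1,\dotsc,n\}$ with
$\partial(x_i,x_j)\leq s$ for all $i,j\in\sigma$. For large $s$ it is
the full simplex on $\{1,\dotsc,n\}$.

It makes no difference whether repeated points of $x$ are kept or
deleted. Indeed, sending each index to the least index naming the same
point retracts $\VR_s(x)$ onto the complex of the sample without
repetitions. This retraction is independent of $s$ and contiguous to the
identity, so it induces isomorphisms on homology that are natural
in $s$.

\subsection{Persistent homology and the bottleneck metric}

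Let $\aB$ be the set of finite multisets of intervals $[a,b)$ with
$0\leq a<b<\infty$; the intervals are called \emph{bars}. The
\emph{barcode} $\PH_k(x)\in\aB$ is characterized by the equations
\begin{equation}\label{eq:rank}
\rank\bigl(H_k(\VR_s(x))\to H_k(\VR_t(x))\bigr)
=\#\{[a,b)\in\PH_k(x)\mid a\leq s,\ b>t\}
\end{equation}
for $0\leq s\leq t$. These counts determine the multiplicity of every
bar by inclusion-exclusion, so this is the usual barcode
of~\cite{ZC}. Its existence will also fall out of the proof of
Proposition~\ref{prop:lip}.

The \emph{bottleneck distance} $d_{\aB}$ between two barcodes is the
infimum of those $\epsilon$ for which there is a partial matching of
their bars such that corresponding endpoints of matched bars differ by
at most $\epsilon$ and unmatched bars have length at most $2\epsilon$.
We write $\aBc$ for the completion of the metric space $(\aB,d_{\aB})$.

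\subsection{The Prohorov and Gromov-Prohorov distances}

Write $A^\epsilon$ for the open $\epsilon$-neighborhood of a subset $A$
of a metric space. The \emph{Prohorov metric} on Borel probability
measures is
\[
d_{Pr}(\mu,\nu)=\inf\{\epsilon>0\mid
\mu(A)\leq\nu(A^\epsilon)+\epsilon\text{ for all closed }A\}.
\]
The \emph{Gromov-Prohorov distance} $d_{GPr}(X,Y)$ of~\cite{GPW} is the
infimum of the Prohorov distances between the images of $\mu_X$ and
$\mu_Y$ under isometric embeddings of $X$ and $Y$ in a common metric
space.

\section{Barcodes and pairs of filtrations}\label{sec:flags}

Let $V$ be a vector space of finite dimension $m$. A \emph{filtration}
$F$ of $V$ is an increasing family of subspaces $F_s$, $s\geq 0$, such
that $F_s=\bigcap_{t>s}F_t$ for all $s$ and $F_s=V$ for large $s$. It
takes only finitely many values, so for every non-empty subset
$S\subset V$ there is a first time at which it meets $S$:
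\[
F(S)=\min\{s\geq 0\mid F_s\cap S\neq\emptyset\}.
\]
Call two filtrations $F$ and $F'$ \emph{$\epsilon$-close} if
$F_s\subset F'_{s+\epsilon}$ and $F'_s\subset F_{s+\epsilon}$ for all
$s$. In that case, clearly
\begin{equation}\label{eq:close}
|F(S)-F'(S)|\leq\epsilon.
\end{equation}

A \emph{flag} is a chain of subspaces
$0=V_0\subset V_1\subset\dotsb\subset V_m=V$ with $\dim V_i=i$. Its
\emph{layers} are the set differences $S_i=V_i\setminus V_{i-1}$. The
flag \emph{refines} $F$ if every $F_s$ is one of the $V_i$. Every
filtration is refined by some flag.

\begin{lem}\label{lem:count}
Let $F$ and $G$ be filtrations of $V$, and let $S_1,\dotsc,S_m$ be the
layers of a flag that refines at least one of them. Then for all
$s,t\geq 0$,
\[
\dim(F_s\cap G_t)=\#\{i\mid F(S_i)\leq s,\ G(S_i)\leq t\}.
\]
Consequently the multiset
\[
D(F,G)=\{(F(S_i),G(S_i))\mid 1\leq i\leq m\}
\]
is the same for all such flags, whichever of the two filtrations they
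refine.
\end{lem}

\begin{proof}
For any subspace $W$, the difference
$\dim(W\cap V_i)-\dim(W\cap V_{i-1})$ is $1$ if $W$ meets $S_i$ and $0$
otherwise. Hence $\dim W$ is the number of layers that $W$ meets. By
symmetry, suppose that the flag refines $F$. A layer that meets $F_s$
is then contained in $F_s$, so a layer meets $F_s\cap G_t$ exactly when
it meets both $F_s$ and $G_t$. This proves the formula. The last
assertion follows because a finite multiset in $[0,\infty)^2$ is
determined by the numbers of its points in the rectangles
$[0,s]\times[0,t]$.
\end{proof}

The freedom to refine either filtration gives stability at once.

\begin{lem}\label{lem:match}
If $F$ is $\epsilon$-close to $F'$ and $G$ is $\epsilon$-close to $G'$,
then there is a bijection $D(F,G)\to D(F',G')$ that changes each
coordinate by at most $\epsilon$.
\end{lem}

\begin{proof}
We compose two bijections
\[
D(F,G)\longrightarrow D(F,G')\longrightarrow D(F',G').
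\]
For the first, compute both multisets from one flag refining $F$ and
match the points that come from the same layer. This fixes first
coordinates and, by~\eqref{eq:close}, changes second coordinates by at
most $\epsilon$. For the second, do the same with a flag refining $G'$.
This fixes second coordinates and changes first coordinates by at most
$\epsilon$.
\end{proof}

We now apply these lemmas to cycles and boundaries.

\begin{prop}\label{prop:lip}
If $x,y\in Z^n$ satisfy
$|\partial(x_i,x_j)-\partial(y_i,y_j)|\leq\epsilon$ for all $i$ and
$j$, then $d_{\aB}(\PH_k(x),\PH_k(y))\leq\epsilon$.
\end{prop}

\begin{proof}
Let $V$ be the space of reduced $k$-cycles of the full simplex on
$\{1,\dotsc,n\}$, and let $F_s$ and $G_s$ be the subspaces of cycles and
of boundaries of $\VR_s(x)$. Both equal $V$ for large $s$ because the
simplex is acyclic, so $F$ and $G$ are filtrations. Write
$D(F,G)=\{(a_i,b_i)\}$. Since $G_s\subset F_s$ for all $s$, we have
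$a_i\leq b_i$. For $s\leq t$, the map $F_s/G_s\to F_t/G_t$ has rank
\[
\dim F_s-\dim(F_s\cap G_t)=\#\{i\mid a_i\leq s,\ b_i>t\},
\]
where both dimensions are computed by Lemma~\ref{lem:count} (the first
as $\dim(F_s\cap G_u)$ for large $u$). By~\eqref{eq:rank}, the barcode
$\PH_k(x)$ therefore consists of the non-empty intervals among the
$[a_i,b_i)$.

Define $F'$ and $G'$ from $y$ in the same way. The hypothesis gives
$\VR_s(x)\subset\VR_{s+\epsilon}(y)$ and
$\VR_s(y)\subset\VR_{s+\epsilon}(x)$, so $F'$ is $\epsilon$-close to $F$
and $G'$ is $\epsilon$-close to $G$. Lemma~\ref{lem:match} now matches
the two lists of intervals, moving endpoints by at most $\epsilon$.
Discard the empty intervals. A bar that thereby loses its partner has
both endpoints within $\epsilon$ of a single number, and so has length
at most $2\epsilon$.
\end{proof}

\section{The main theorem}\label{sec:main}

Moving one entry of $x\in Z^n$ through a distance $r$ changes each
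$\partial(x_i,x_j)$ by at most $r$. By Proposition~\ref{prop:lip}, the
map $\PH_k\colon Z^n\to\aBc$ is thus \emph{$1$-Lipschitz in each
variable separately}. In particular it is jointly continuous, and the
pushforward defining $\Phi_k^n$ makes sense.

\begin{thm}\label{thm:main}
For all compact metric measure spaces $X$ and $Y$ and all $n$ and $k$,
\[
d_{Pr}(\Phi_k^n(X),\Phi_k^n(Y))\leq n\,d_{GPr}(X,Y).
\]
\end{thm}

\begin{proof}
Let $\epsilon>d_{GPr}(X,Y)$. By definition, we may regard $X$ and $Y$ as
subspaces of a metric space $Z$ in which
\begin{equation}\label{eq:pr}
\mu_X(C)\leq\mu_Y(C^\epsilon)+\epsilon
\qquad\text{for all closed }C\subset Z.
\end{equation}
We may take $Z=X\cup Y$, which is compact, so that Borel subsets of
$Z^n$ are measurable for the product $\sigma$-algebra. For
$0\leq i\leq n$, put
\[
P_i=(\PH_k)_*\bigl(\mu_Y^{\otimes i}\otimes\mu_X^{\otimes(n-i)}\bigr).
\]
Then $P_0=\Phi_k^n(X)$ and $P_n=\Phi_k^n(Y)$. By the triangle
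inequality, it suffices to show that $d_{Pr}(P_{i-1},P_i)\leq\epsilon$
for $1\leq i\leq n$.

Let $A\subset\aBc$ be closed. Freezing all variables of $\PH_k$ except
the $i$th gives a $1$-Lipschitz map $h\colon Z\to\aBc$. The set
$h^{-1}(A)$ is closed and its $\epsilon$-neighborhood lies in
$h^{-1}(A^\epsilon)$, so~\eqref{eq:pr} gives
\[
\mu_X(h^{-1}(A))\leq\mu_Y(h^{-1}(A^\epsilon))+\epsilon.
\]
Integrate over the frozen variables with respect to
$\mu_Y^{\otimes(i-1)}\otimes\mu_X^{\otimes(n-i)}$. By Fubini's theorem
the result is $P_{i-1}(A)\leq P_i(A^\epsilon)+\epsilon$, as required.
\end{proof}

\begin{rem}
The proof covers the other customary conventions. To cut barcodes off at
a scale $c$, as is done in~\cite{BGMP}, apply the $1$-Lipschitz function
$\min(-,c)$ to all endpoints before discarding empty intervals in
Proposition~\ref{prop:lip}. Unreduced homology adds the same bar to
every barcode in degree $0$. We have indexed the Vietoris-Rips complex
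by diameter, following~\cite{BGMP}; indexing by radius halves all
bottleneck distances and so preserves the bound.

As in the stability theorem quoted in~\cite{BGMP}, the endpoints of bars
must be the actual scales at which homology changes. If they are rounded
up to a fixed grid, say the integers, the inequality is false: take
$n=2$, $k=0$, and uniform two-point spaces of diameters $2$ and $2+\eta$
for small $\eta>0$.
\end{rem}

\begin{rem}
It is observed in~\cite[\S5]{BGMP} that the coupling argument bounds the
exceptional probability by $e_n=1-(1-\epsilon)^n$, which is at most
$n\epsilon$. This refinement also needs no coupling.
Assume~\eqref{eq:pr} with $\epsilon\leq 1$, and give $Z^n$ the maximum
metric. We claim that
\[
\mu_X^{\otimes n}(C)\leq\mu_Y^{\otimes n}(C^\epsilon)+e_n
\qquad\text{for all closed }C\subset Z^n.
\]
The case $n=1$ is~\eqref{eq:pr}. For $n>1$, let a subscript $z$ denote
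the slice with first entry $z$, and put
\[
u(z)=\max\bigl(\mu_X^{\otimes(n-1)}(C_z)-e_{n-1},\,0\bigr),
\qquad
v(z)=\mu_Y^{\otimes(n-1)}\bigl((C^\epsilon)_z\bigr).
\]
If $\partial(z,w)<\epsilon$, then
$(C_z)^\epsilon\subset(C^\epsilon)_w$, so $u(z)\leq v(w)$ by induction.
Applying~\eqref{eq:pr} to the closure of $\{u>t\}$ therefore gives
$\mu_X\{u>t\}\leq\mu_Y\{v>t\}+\epsilon$. Integrating over
$0\leq t\leq 1-e_{n-1}$, we obtain
\[
\mu_X^{\otimes n}(C)-e_{n-1}\leq\int u\,d\mu_X
\leq\mu_Y^{\otimes n}(C^\epsilon)+(1-e_{n-1})\epsilon,
\]
which is the claim. Since $\PH_k$ is $2$-Lipschitz for the maximum
metric by Proposition~\ref{prop:lip}, it follows that
$\Phi_k^n(X)(A)\leq\Phi_k^n(Y)(A^{2\epsilon})+e_n$ for all closed
$A\subset\aBc$.
\end{rem}

\end{document}
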